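\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\V{\mathbb V}
\def\G{\mathbb G}
\def\m{\mathrm m}
\def\1{\mathbf 1}
\def\MS{\mathrm{MS}}
\def\Sm{\mathrm{Sm}}
\def\id{\mathrm{id}}
\let\scr=\mathcal
\let\epsilon=\varepsilon
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Res}{Res}

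\title{The Milnor--Witt relations in the motivic sphere via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoyois's theorem that the defining relations of Milnor--Witt K-theory are satisfied by the non-$\A^1$-invariant motivic sphere over any derived scheme. The Steinberg relation comes from the residue theorem on $\P^1$ for the class $[t][1-t][1-a/t]$, and the relation $\eta h=0$ comes from the residue theorem for $\langle t\rangle$. In particular, Gysin maps are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a derived scheme $S$, and let $\MS_S$ be the category of motivic spectra of Annala, Hoyois, and Iwasa \cite{AHI}, in which $\P^1$ is invertible but $\A^1$ is not contracted. Write $G=\Sigma^{-1}\P^1$ for the Tate circle and
\[
R^*(S)=\pi_0\Map_{\MS_S}(\1,G^{\otimes *}).
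\]
In \cite{Hoyois}, Hoyois introduces the following elements of this graded ring, whose definitions are recalled in full below:
\begin{itemize}
	\item a symbol $[a]\in R^1(S)$ for each unit $a$, which comes from a canonical retraction $\G_\m\to G$;
	\item an element $\langle a\rangle\in R^0(S)$ for each unit $a$, the degree of the automorphism $t\mapsto at$ of $\P^1$;
	\item the Hopf map $\eta\in R^{-1}(S)$, which comes from the group law of $\G_\m$.
\end{itemize}
The purpose of this note is to give a simpler proof of \cite[Theorem 1.1]{Hoyois}:

\begin{theorem}[The Milnor--Witt relations, Theorems~\ref{thm:hopf} and~\ref{thm:steinberg}]
	\label{thm:main}
	For every derived scheme $S$ and all $a,b\in\scr O(S)^\times$, one has in $R^*(S)$:
	\begin{enumerate}
		\item $[a][1-a]=0$, provided that $1-a$ is a unit.
		\item $[ab]=[a]+[b]+\eta[a][b]$.
		\item $\eta[a]=[a]\eta$.
		\item $\eta h=0$ for $h=2+\eta[-1]$.
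	\end{enumerate}
\end{theorem}

As far as we know, the proof in \cite{Hoyois} is the only earlier one. It obtains (i) from a triangle of lines in $\P^1\times\P^1$, using Tang's Gysin maps \cite{Tang}, their coherent functoriality in pairs and triples, a refinement of their normalization, and a comparison of specific nullhomotopies. It obtains (ii)--(iv) from a splitting of $\G_{\m+}$ as an $\mathbb E_\infty$-ring and from the monoidal structure on Thom spaces.

We replace all of this by a calculation of residues on $\P^1$. Zariski descent alone provides residue maps and a residue theorem. The class
\[
[t][1-t][1-a/t]\in R^3(\P^1-\{0,1,\infty,a\})
\]
has residue $[a][1-a]$ at $a$, up to a unit. Its residues at $0$, $1$, and $\infty$ vanish, because at each of these points one of the three functions takes the value $1$. This proves (i). All four residues are computed by one local statement, Proposition~\ref{prop:vanishing}, which is proved by rescaling the coordinate. Relations (ii)--(iv) are read off from the residues of $[at]$ and $\langle t\rangle$.

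Apart from formal properties of $\MS$, the only result we quote is $\P$-homotopy invariance (Theorem~\ref{thm:P}), which is already required to define $[a]$. After Section~\ref{sec:symbol}, no homotopy has to be kept track of: every step is an equality in a graded ring. In Section~\ref{sec:GW} we also recover the Grothendieck--Witt relations of \cite[Theorem 1.2]{Hoyois}. We do not revisit the results of \cite{Hoyois} on the rational sphere.

The three functions above are not new. Up to a change of variables they parametrize the curve with which Totaro proved the Steinberg relation in higher Chow groups \cite{Totaro}. Our contribution is to show that the residue calculus needed to use this curve is available for the sphere in $\MS$, without purity or transfers. Remark~\ref{rmk:history} gives further attributions.

\subsection*{Conventions}

Either the Zariski-local version of $\MS$ from \cite{AHI} or the Nisnevich-local version from \cite{Hoyois} may be used. We rely on the following formal properties.
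\begin{itemize}
	\item The category $\MS_S$ is stable and symmetric monoidal. The functor $\Sm_S\to\MS_S$, $X\mapsto X_+$, is symmetric monoidal and takes the square attached to an open covering $X=U\cup V$ to a cocartesian square. We write $X/U$ for the cofiber of $U_+\to X_+$.
	\item The object $G=\Sigma^{-1}\fib(\P^1_+\to\1)$ is invertible. This description of the Tate circle involves no base point, so every automorphism of $\P^1_S$ acts on $G$.
	\item A morphism $f\colon S'\to S$ induces an exact symmetric monoidal functor $f^*$ extending base change of smooth schemes. If $f$ is smooth, then $f^*$ has a left adjoint extending the forgetful functor $\Sm_{S'}\to\Sm_S$.
\end{itemize}
Thus $R^*$ is a presheaf of graded rings on derived schemes, and $R^n(X)=\pi_0\Map_{\MS_S}(X_+,G^{\otimes n})$ for $X\in\Sm_S$. Classes on $X$ pulled back from $S$ are called \emph{constant}, and $\alpha(p)$ is the pullback of $\alpha$ along a section $p$. As for any invertible object \cite{Dugger}, we have $\alpha\beta=\epsilon^{mn}\beta\alpha$ for $\alpha\in R^m$ and $\beta\in R^n$, where $\epsilon\in R^0(S)$ is given by the swap map of $G\otimes G$. In particular, $R^0$ is central.

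The coordinate on $\P^1$ is $t$, the two standard charts are $\A^1_0=\P^1-\infty$ and $\A^1_\infty=\P^1-0$, and $\iota$ is the involution $t\mapsto 1/t$. All our constructions commute with base change, and each relation is pulled back from a universal case over an open subscheme of $\A^1_\Z$ or $\A^2_\Z$. The reader may therefore assume that all schemes are classical.

\section{The residue theorem}
\label{sec:residue}

A cocartesian square in $\MS_S$ has a \emph{boundary map}, which is natural in the square:
\[
\begin{tikzcd}
	W \ar{r} \ar{d} & U \ar{d} \\
	V \ar{r} & P
\end{tikzcd}
\qquad\qquad
\Sigma^{-1}P\to\Sigma^{-1}(P/V)\xleftarrow{\sim}\Sigma^{-1}(U/W)\to W.
\]
Its composite with $W\to U$ is zero.

\begin{construction}[Residues]
	Let $p$ be a section of $\P^1_S$ and let $U\subset\P^1_S$ be an open neighborhood of $p$. Restricting to $G$ the boundary map of the covering $\P^1=U\cup(\P^1-p)$, we get the ``loop around $p$''
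	\[
	\ell_p\colon G\to\Sigma^{-1}\P^1_+\to\Sigma^{-1}(\P^1/(\P^1-p))\xleftarrow{\sim}\Sigma^{-1}(U/(U-p))\to (U-p)_+.
	\]
	Since $G$ is invertible, we can define
	\[
	\Res_p\colon R^n(U-p)\to R^{n-1}(S)\quad\text{by}\quad \Res_p(\alpha)\otimes\id_G=\alpha\circ\ell_p.
	\]
\end{construction}

An $S$-automorphism $g$ of $\P^1_S$ acts on $G$ as multiplication by a unit $\deg(g)\in R^0(S)^\times$. The degree is a homomorphism to an abelian group, so conjugate automorphisms have the same degree. By definition, $\langle a\rangle$ is the degree of $m_a\colon t\mapsto at$.

\begin{lemma}\label{lem:res}
	\leavevmode
	\begin{enumerate}
		\item The map $\Res_p$ is left $R^*(S)$-linear, is compatible with shrinking $U$ and with arbitrary base change, and vanishes on classes that extend to $U$.
		\item If $g$ is an $S$-automorphism of $\P^1_S$, then $\Res_p(g^*\alpha)=\deg(g)\Res_{g(p)}(\alpha)$.
	\end{enumerate}
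\end{lemma}

\begin{proof}
	(i) For $c\in R^*(S)$ we have $(c\otimes\alpha)\circ\ell_p=c\otimes(\alpha\circ\ell_p)$, which gives linearity. The map $\ell_p$ is compatible with shrinking and base change by construction, and it becomes zero in $U_+$.

	(ii) By naturality of boundary maps, $g\circ\ell_p=\deg(g)\,\ell_{g(p)}$.
\end{proof}

\begin{proposition}[The residue theorem]
	\label{prop:residue}
	Let $p_1,\dotsc,p_k$ be pairwise disjoint sections of $\P^1_S$ with open complement $V$. Then $\sum_i\Res_{p_i}(\alpha)=0$ for all $\alpha\in R^*(V)$.
\end{proposition}

\begin{proof}
	Let $U_i=\P^1-\bigcup_{j\neq i}p_j$, and consider the maps
	\[
	\bigoplus_i U_i/V\to \P^1/V\to\bigoplus_j\P^1/(\P^1-p_j).
	\]
	The first is an isomorphism by descent, since the $U_i$ cover $\P^1$ and any two of them intersect in $V$. The composite is diagonal, since $U_i\subset\P^1-p_j$ for $i\neq j$, and its diagonal entries are the excision isomorphisms used to define the $\ell_{p_i}$. It follows that $\sum_i\ell_{p_i}$ is the composite
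	\[
	G\to\Sigma^{-1}\P^1_+\to\Sigma^{-1}(\P^1/V)\to V_+.
	\]
	The last two maps are consecutive in a cofiber sequence, so this composite is zero.
\end{proof}

\section{The symbol of a unit}
\label{sec:symbol}

In this section, we recall the definition of $[a]$ and extract from it the three identities that we need. The definition rests on the following theorem.

\begin{theorem}[$\P$-homotopy invariance, {\cite[Theorem 4.1(ii)]{AHI}}]
	\label{thm:P}
	Given $X\in\Sm_S$, a finite locally free sheaf $\scr E$ on $X$, and a section $\sigma$ of the vector bundle $\V(\scr E)$, there is a canonical homotopy in $\MS_S$ between the two maps $X_+\to\P(\scr E\oplus\scr O)_+$ defined by $\sigma$ and by the zero section. It is functorial in $(S,X,\scr E,\sigma)$.
\end{theorem}

Apply this to the section $t$ of the trivial line bundle over $\A^1_0$, and project from $\P^1\times\A^1_0$ to $\P^1$. We obtain a homotopy $H_0$ between the inclusion $\A^1_{0+}\to\P^1_+$ and the constant map at $0$. Transporting it by $\iota$ gives a homotopy $H_\infty$ between the inclusion $\A^1_{\infty+}\to\P^1_+$ and the constant map at $\infty$.

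The next lemma, a fragment of the Bass fundamental theorem, is our substitute for $\A^1$-invariance.

\begin{lemma}\label{lem:injective}
	The restriction map $R^*(\A^1_S)\to R^*(\G_{\m,S})$ is injective.
\end{lemma}

\begin{proof}
	A class $\alpha$ on $\A^1_0$ that vanishes on $\G_\m$ extends to $\P^1$, by gluing it to the zero class on $\A^1_\infty$. The homotopy $H_0$ then shows that $\alpha$ is constant, so $\alpha=\alpha(1)=0$.
\end{proof}

\begin{construction}[Symbols, after {\cite[\S\S 2--3]{Hoyois}}]
	\label{cst:symbol}
	The homotopies $H_0$ and $H_\infty$ make the projections $\A^1_{0+}\to\1$ and $\A^1_{\infty+}\to\1$ into maps over $\P^1_+$. Taking pullbacks, we get a morphism of bicartesian squares
	\begin{equation}\label{eqn:squares}
	\begin{tikzcd}
		\G_{\m+} \ar{r} \ar{d} & \A^1_{0+} \ar{d} \\
		\A^1_{\infty+} \ar{r} & \P^1_+
	\end{tikzcd}
	\quad\longrightarrow\quad
	\begin{tikzcd}
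		Q \ar{r}{q} \ar{d} & \1 \ar{d}{0} \\
		\1 \ar{r}{\infty} & \P^1_+
	\end{tikzcd}
	\end{equation}
	which is the identity on $\P^1_+$. Let $r\colon\G_{\m+}\to Q$ be its top left component. For a unit $a$, let $r(a)\colon\1\to Q$ be the restriction of $r$ to the point $a$; it is a section of $q$.

	Let $j\colon G\to Q$ be the restriction to $G$ of the boundary map of the right square. Since $G\to\Sigma^{-1}(\P^1/\infty)$ is an isomorphism, $j$ is the fiber of $q$. As $q$ has a section, $j$ is a split monomorphism. There is thus a unique class $[a]\in R^1(S)$ such that
	\[
	j\circ[a]=r(a)-r(1).
	\]
	Clearly $[1]=0$. The universal symbol $[t]\colon\G_{\m+}\to G$ is the lift along $j$ of $r-r(1)\circ\pi$, where $\pi\colon\G_{\m+}\to\1$ is the projection.
\end{construction}

The opposite sign convention for boundary maps would replace $[a]$ and $\eta$ by their negatives, which does not affect Theorem~\ref{thm:main}.

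\begin{lemma}\label{lem:symbol}
	Let $a,b\in\scr O(S)^\times$.
	\begin{enumerate}
		\item $\Res_0[t]=1$.
		\item $[ab]=[a]+\langle a\rangle[b]$.
		\item $\langle a^2\rangle=1$, and hence $[a^2b]=[a^2]+[b]$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) Naturality of boundary maps in \eqref{eqn:squares} gives $r\circ\ell_0=j$. Moreover $\pi\circ\ell_0=0$, because $\pi$ extends to $\A^1_0$. Hence $j\circ[t]\circ\ell_0=j$, and $[t]\circ\ell_0=\id_G$.

	(ii) Scaling both the base $\A^1_0$ and the fibers by $a$ is an automorphism of the trivial line bundle that preserves the section $t$. By the functoriality in Theorem~\ref{thm:P}, $m_a$ therefore extends to an automorphism of the triangle $\A^1_{0+}\to\1\to\P^1_+$ defined by $H_0$. The same holds for $H_\infty$, as $\iota m_a\iota=m_{a^{-1}}$. Taking pullbacks, we find an automorphism $\mu$ of $Q$ with
	\[
	\mu\circ r=r\circ m_a\quad\text{and}\quad \mu\circ j=\langle a\rangle j,
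	\]
	the second equality being again the naturality of boundary maps. Consequently,
	\[
	j\circ[ab]=(r(a)-r(1))+\mu\circ(r(b)-r(1))=j\circ([a]+\langle a\rangle[b]).
	\]

	(iii) The automorphisms $m_a$ and $m_{a^{-1}}$ are conjugate, so $\langle a\rangle=\langle a\rangle^{-1}$.
\end{proof}

\section{The Hopf relations}
\label{sec:hopf}

The Hopf map $\eta\in R^{-1}(S)$ is determined by the requirement that $\eta\otimes\id_{G\otimes G}$ be the composite
\begin{equation}\label{eqn:eta}
G\otimes G\xrightarrow{\ell_0\otimes\ell_0}\G_{\m+}\otimes\G_{\m+}\xrightarrow{\mathrm{mult}}\G_{\m+}\xrightarrow{[t]}G.
\end{equation}
In \cite[\S 3]{Hoyois}, this map is presented as the product of a nonunital ring structure on $G$ for which the retraction $\fib(\pi)\to G$ is multiplicative. The two descriptions agree, since $\ell_0$ is a section of that retraction.

\begin{lemma}\label{lem:eta}
	We have $\eta=\Res_0\langle t\rangle$, and $[a]\eta=\langle a\rangle-1=\eta[a]$ for every $a\in\scr O(S)^\times$.
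\end{lemma}

\begin{proof}
	Lemma~\ref{lem:symbol}(ii) over $\G_\m\times\G_\m$ says that $[t]\circ\mathrm{mult}=[t]\otimes\pi+\langle t\rangle\otimes[t]$. Since $\pi\circ\ell_0=0$ and $[t]\circ\ell_0=\id_G$, the composite \eqref{eqn:eta} is $(\langle t\rangle\circ\ell_0)\otimes\id_G$. This proves the first claim.

	Expanding both sides of $[at]=[ta]$ by Lemma~\ref{lem:symbol}(ii), we get
	\[
	(\langle a\rangle-1)[t]=(\langle t\rangle-1)[a]\quad\text{in } R^1(\G_{\m,S}).
	\]
	The left side has residue $\langle a\rangle-1$ at $0$. The right side equals $[a](\langle t\rangle-1)$, which has residue $[a]\eta$. Thus $\langle a\rangle-1=[a]\eta$. Applying this to the unit $t$ and using that $\eta[a]\in R^0$ is central, we can also write the right side as $[t]\eta[a]=\eta[a][t]$, which has residue $\eta[a]$.
\end{proof}

\begin{lemma}\label{lem:iota}
	The involution $\iota$ has degree $\langle -1\rangle$.
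\end{lemma}

\begin{proof}
	Let $\tau\in R^0(\A^1_S)$ be the degree of the universal translation $t\mapsto t+s$. Where $s$ is invertible, this translation is conjugate to $t\mapsto t+1$. By Lemma~\ref{lem:injective}, $\tau$ is constant, so $\tau(1)=\tau(0)=1$. Hence $t\mapsto 1-t$ has degree $\langle -1\rangle$. It is conjugate to $\iota$, because the automorphism $g(t)=1/(1+t)$ satisfies $g(1/t)=1-g(t)$.
\end{proof}

\begin{theorem}[The Hopf relations]
	\label{thm:hopf}
	Relations \textnormal{(ii)}, \textnormal{(iii)}, and \textnormal{(iv)} of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
	Lemma~\ref{lem:eta} contains (iii), turns Lemma~\ref{lem:symbol}(ii) into (ii), and shows that $h=1+\langle -1\rangle$. Since $\iota^*\langle t\rangle=\langle t^{-1}\rangle=\langle t\rangle$, Lemmas \ref{lem:res}(ii) and~\ref{lem:iota} give $\Res_\infty\langle t\rangle=\langle -1\rangle\Res_0\langle t\rangle$. The residue theorem now reads
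	\[
	0=\Res_0\langle t\rangle+\Res_\infty\langle t\rangle=\eta+\langle -1\rangle\eta=\eta h.\qedhere
	\]
\end{proof}

\section{The Steinberg relation}
\label{sec:steinberg}

This section does not depend on Section~\ref{sec:hopf}.

\begin{theorem}[The Steinberg relation]
	\label{thm:steinberg}
	If $a$ and $1-a$ are units on a derived scheme $S$, then $[a][1-a]=0$ in $R^2(S)$.
\end{theorem}

Over the base $\A^1_S-\{0,1\}$, with $a$ the coordinate, this says that the map
\[
(\A^1-\{0,1\})_+\xrightarrow{(a,1-a)}\G_{\m+}\otimes\G_{\m+}\xrightarrow{[t]\otimes[t]}G\otimes G
\]
is nullhomotopic in $\MS_S$, which is the formulation of \cite[Theorem 4.1]{Hoyois}.

By a \emph{coordinate} at a section $p$ of $\P^1_S$, we mean an $S$-automorphism $z$ of $\P^1_S$ with $z(p)=0$, viewed as a function on the complement of $z^{-1}(\infty)$.

\begin{proposition}\label{prop:vanishing}
	Let $z$ be a coordinate at $p$ and let $U$ be an open neighborhood of $p$ disjoint from $z^{-1}(\infty)$. For $1\leq i\leq n$, let $f_i=u_iz^{k_i}$ with $u_i\in\scr O(U)^\times$ and $k_i\in\Z$. If $\alpha\in R^*(U)$ satisfies $\alpha(p)=0$, then
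	\[
	\Res_p(\alpha[f_1]\cdots[f_n])=0.
	\]
\end{proposition}

\begin{proof}
	By Lemma~\ref{lem:res}(ii), we may assume that $p=0$ and $z=t$, and we may take $\alpha$ homogeneous. We use induction on $n$, the case $n=0$ being part of Lemma~\ref{lem:res}(i). Let $c\in R^*(S)$ be the residue in question.

	Pass to the base $\A^1_S$, with coordinate $s$. The preimage $U'$ of $U$ under $(s,t)\mapsto s^2t$ is an open neighborhood of the section $t=0$. Put
	\[
	\omega=\alpha(s^2t)\,[u_1(s^2t)t^{k_1}]\cdots[u_n(s^2t)t^{k_n}]\in R^*(U'-0)
	\quad\text{and}\quad
	F=\Res_0(\omega)\in R^*(\A^1_S).
	\]
	Over $s=0$, the first factor of $\omega$ becomes $\alpha(0)=0$. As residues commute with base change, $F(0)=0$.

	Over $\G_{\m,S}\subset\A^1_S$, the map $t\mapsto s^2t$ is an automorphism of degree $\langle s^2\rangle=1$, and $\omega$ is the pullback along it of $\alpha[s^{-2k_1}f_1]\cdots[s^{-2k_n}f_n]$. By Lemmas \ref{lem:res}(ii) and~\ref{lem:symbol}(iii),
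	\[
	F|_{\G_{\m,S}}=\Res_0\bigl(\alpha\,([s^{-2k_1}]+[f_1])\cdots([s^{-2k_n}]+[f_n])\bigr).
	\]
	Expand the product and move the factors $[s^{-2k_i}]$ to the left, at the cost of powers of $\epsilon$. Each term other than $\alpha[f_1]\cdots[f_n]$ is then an element of $R^*(\G_{\m,S})$ times $\alpha\prod_{i\in I}[f_i]$, where $I$ is a proper subset of $\{1,\dotsc,n\}$. Such a term has residue zero, by linearity and the induction hypothesis. Thus $F$ agrees with the constant class $c$ on $\G_{\m,S}$. By Lemma~\ref{lem:injective} we have $F=c$, whence $c=F(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinberg}]
	Since $a$ and $1-a$ are units, the sections $0,1,\infty,a$ of $\P^1_S$ are pairwise disjoint. On their complement, consider the class
	\[
	\omega=[t][1-t][1-a/t].
	\]
	Near the first three sections, the three functions are expressed as follows in a coordinate $z$:
	\[
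	\begin{array}{ccccc}
		\toprule
		p & z & t & 1-t & 1-a/t \\
		\midrule
		0 & t & z & \boxed{1-z} & (z-a)z^{-1} \\[4pt]
		1 & 1-t & \boxed{1-z} & z & (1-a-z)/(1-z) \\[4pt]
		\infty & 1/t & z^{-1} & (z-1)z^{-1} & \boxed{1-az} \\
		\bottomrule
	\end{array}
	\]
	In each row, every function is a power of $z$ times a unit near $p$. The boxed one is a unit with value $1$ at $p$, so its symbol $\alpha$ is defined near $p$ and satisfies $\alpha(p)=[1]=0$. Moving this factor to the front and applying Proposition~\ref{prop:vanishing}, we see that $\omega$ has residue zero at $0$, $1$, and $\infty$. By the residue theorem, $\Res_a(\omega)=0$.

	On the other hand, $z=1-a/t$ is a coordinate at $a$, as $a$ is a unit. The class $\alpha=[t][1-t]-[a][1-a]$ is defined near $a$ and vanishes at $a$, and $\omega=[a][1-a][z]+\alpha[z]$. The second summand has residue zero by Proposition~\ref{prop:vanishing}, and $\Res_a[z]=\deg(z)$ by Lemmas \ref{lem:res}(ii) and~\ref{lem:symbol}(i). Therefore
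	\[
	0=\Res_a(\omega)=[a][1-a]\deg(z),
	\]
	and $\deg(z)$ is invertible.
\end{proof}

\begin{remark}\label{rmk:history}
	In $\A^1$-homotopy theory, the Steinberg relation goes back to Hu and Kriz \cite{HuKriz}. Druzhinin noticed a gap concerning base points and proved the stable relation over any base \cite{Druzhinin}, and Hoyois gave an unstable proof \cite{HoyoisSteinberg}. These arguments contract affine lines, so they do not apply in $\MS$. Ours uses the invertibility of $G$ and does not recover the unstable statement.

	Besides Totaro's curve, we have borrowed three ideas. That Weil reciprocity forces Steinberg relations is familiar from Somekawa's K-groups \cite{Somekawa}, and Koizumi has proved results of this kind for reciprocity sheaves over a perfect field \cite{Koizumi}. Reciprocity laws are commonly derived from localization sequences; see for instance \cite{Xu} in the $\A^1$-invariant setting. Finally, the rescaling in Proposition~\ref{prop:vanishing} is a rudimentary deformation to the normal cone, the construction that also underlies the Gysin maps of \cite{Tang}. It is this simple here because we only compare residues, which are classes on the base of the deformation.
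\end{remark}

\section{The Grothendieck--Witt relations}
\label{sec:GW}

The proof of Theorem~\ref{thm:main} is complete. We end with two consequences.

\begin{corollary}[The Grothendieck--Witt relations]
	For $a,b\in\scr O(S)^\times$, one has in $R^0(S)$:
	\begin{enumerate}
		\item $\langle ab^2\rangle=\langle a\rangle$.
		\item $\langle a\rangle+\langle -a\rangle=\langle 1\rangle+\langle -1\rangle$.
		\item $\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle(a+b)ab\rangle$, provided that $a+b$ is a unit.
	\end{enumerate}
\end{corollary}

\begin{proof}
	Lemma~\ref{lem:symbol}(iii) gives (i), and (ii) is the identity $(\langle a\rangle-1)h=[a]\eta h=0$. For (iii), put $x=a/(a+b)$. Then
	\[
	(\langle x\rangle-1)(\langle 1-x\rangle-1)=\eta[x][1-x]\eta=0.
	\]
	Expand, multiply by $\langle a+b\rangle$, and use (i).
\end{proof}

The formula for $\epsilon$ below is an input to the proof of $\eta h=0$ in \cite{Hoyois}; here it comes out at the end. The algebra in the proof is Morel's, from the case of fields \cite[Lemma 3.7]{Morel}.

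\begin{corollary}
	We have $[a][-a]=0$ for all $a\in\scr O(S)^\times$, and $\epsilon=-\langle -1\rangle$.
\end{corollary}

\begin{proof}
	On $\G_\m-1$, Lemma~\ref{lem:symbol}(ii) gives $[-t]=[1-t]-\langle -t\rangle[1-t^{-1}]$ and $[t]=-\langle t\rangle[t^{-1}]$. By the Steinberg relations for $t$ and $t^{-1}$, the class $[t][-t]\in R^2(\G_{\m,S})$ thus vanishes on $\G_\m-1$. It therefore extends to a class on $\P^1$ that is zero on $\P^1-1$. By the homotopy $H_0$, this extension is zero on $\A^1_0$. Hence $[t][-t]=0$ on $\G_\m$, which is the first claim.

	Using the first claim for $ab$, $a$, and $b$, together with $[-a]=[a]+\langle a\rangle[-1]$ and $[-b]=[-1]+\langle -1\rangle[b]$, we find
	\[
	0=[ab][-ab]=([a]+\langle a\rangle[b])([-a]+\langle -a\rangle[b])=\langle -a\rangle[a][b]+\langle a\rangle[b][a].
	\]
	So $(\langle -1\rangle+\epsilon)[a][b]=0$ for all units $a,b$ over any base. Taking for $a$ and $b$ the coordinates of $\G_\m\times\G_\m$ and applying $\Res_0$ twice gives $\langle -1\rangle+\epsilon=0$.
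\end{proof}

\end{document}
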